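\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exe}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\GI}{\mathcal L}
\newcommand{\Sp}{\mathcal S_p}
\newcommand{\V}{\mathbb V}
\newcommand{\Var}{\mathbf{Var}_\mu}
\newcommand{\Ent}{\mathbf{Ent}_\mu}
\newcommand{\Capa}{\mathrm{Cap}_\nu}
\newcommand{\CP}{\mathrm C_{\rm P}}
\newcommand{\CLS}{\mathrm C_{\rm LS}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{\sl Exact criteria for $L^q$-functional inequalities and\\ sharp decay rates for weighted porous media equations}
\author{Claude}
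\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We characterize the $L^q$-Poincar\'e and $L^q$-logarithmic Sobolev inequalities, for all $q\in(0,1)$, by the integrability of one measure-capacity profile $T$. The same profile gives upper and lower bounds on the decay of the solutions of
$$
\partial_tu=\Delta u^m-\nabla\psi\cdot\nabla u^m,\qquad m>1 .
$$
The largest variance of a solution of unit mass at a large time $t$ is comparable to
$$
\int_{\{T>t\}}\big(T(s)/t\big)^{2/(m-1)}\,ds
$$
when this function of $t$ is doubling. In general the relaxation time is determined up to an iterated logarithm. For every weight, either all solutions have variance $o(t^{-2/(m-1)})$, or some solutions with $L^2$ data converge arbitrarily slowly.
\end{abstract}

\section{Introduction}

This paper is about the speed at which a nonlinear diffusion reaches equilibrium when its invariant measure has heavy tails. Let $d\mu=d\mu_\psi=Z^{-1}e^{-\psi}dx$ be a probability measure on $\R^d$ and $\GI=\Delta-\nabla\psi\cdot\nabla$. For the linear equation $\partial_tu=\GI u$, a uniform rate in $L^2(\mu)$ exists only under a Poincar\'e inequality. Without it, the weak Poincar\'e inequalities of R\"ockner and Wang \cite{RW} give rates for bounded data.

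\medskip
The \emph{weighted porous media equation}
\begin{equation}
\partial_tu=\GI u^m,\qquad u(0)=u_0\ge0,\qquad m>1,\tag{WPME}
\end{equation}
behaves differently, because large values of $u$ diffuse faster. To study it, Dolbeault, Gentil, Guillin and Wang \cite{DGGW} introduced the $L^q$-Poincar\'e and $L^q$-logarithmic Sobolev inequalities
\begin{equation}\label{eq:def}
\Var(f^q)^{1/q}\le\CP\int|\nabla f|^2d\nu,\qquad
\Ent(f^{2q})^{1/q}\le\CLS\int|\nabla f|^2d\nu ,
\end{equation}
for non-negative $f\in\mathcal C^1$. When $\nu=\mu$, their Theorem~4.5 shows that the first one, with $q=2/(m+1)$, is equivalent to the bound
$$
\Var(u(t))\le\big(\Var(u_0)^{-(m-1)/2}+c\,t\big)^{-2/(m-1)} .
$$
The second one, with $q=1/m$, is equivalent to a similar bound of order $t^{-1/(m-1)}$ on the entropy. They also give capacity conditions for \eqref{eq:def}. These are proved necessary only for the first inequality and only for $q\ge1/2$.

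\medskip
We improve both parts of this theory. Let $T$ be the measure-capacity profile of Definition~\ref{def:T} and $r=q/(1-q)$. For all $q\in(0,1)$ and all measures, the best constants satisfy
$$
\CP^{\,r}\asymp\int_0^{1/2}T^r\,ds,\qquad \CLS^{\,r}\asymp\int_0^{1/2}T^r\log^{r+1}(e/s)\,ds .
$$
In particular, the converse left open in \cite{DGGW} for the $L^q$-logarithmic Sobolev inequality is true.

For (WPME), scaling forces the exponent $2/(m-1)$ in any bound that is independent of the mass. Once the mass is fixed, $t^{-2/(m-1)}$ is never the true rate. Our main result, Theorem~\ref{thm:main}, bounds the largest variance of a solution of unit mass from above and from below in terms of
$$
H_2(t)=\int_{\{T>t\}}\big(T(s)/t\big)^{2/(m-1)}\,ds ,
$$
with constants that depend neither on $\psi$ nor on $d$. It has the following consequences.
\begin{itemize}
\item If $H_2$ is doubling, this largest variance is comparable to $H_2(t)$ for large $t$. For the Cauchy-type measures of \cite[Example~4.6]{DGGW}, with tails of order $\alpha>4/(m-1)$, the true rate is $t^{-\alpha/2}$.
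\item Under the $L^q$-Poincar\'e inequality alone, the variance is $o(t^{-2/(m-1)})$. Under the $L^q$-logarithmic Sobolev inequality alone, the entropy is $o(t^{-1/(m-1)})$.
\end{itemize}
Conversely, Theorem~\ref{thm:slow} shows that if all solutions with $L^2$ data share some rate of decay, however slow, then the $L^q$-Poincar\'e inequality holds. The results on the variance are proved for all $L^p$-entropies with $p>1$.

Two gaps remain. For an arbitrary profile, our bounds on the time needed to reach accuracy $\ep$ may differ by a factor $\log\log(1/\ep)$. For the logarithmic entropy, the integrands in the upper and lower bounds differ by a logarithmic factor. Neither gap affects the rates in Example~\ref{ex:rates}.

\medskip
Besides \cite{DGGW}, the closest works on (WPME) are the following. Wang \cite{W} derives Orlicz--Poincar\'e inequalities from weak Poincar\'e inequalities and applies them to porous media equations. Grillo, Muratori and Porzio \cite{GMP} assume the classical Poincar\'e inequality, which means that $T$ is bounded. They prove $L^1$--$L^p$ smoothing, and exponential convergence for bounded data with non-zero mean. Sun \cite{S} obtains exponential convergence for $L^1$ data when $\psi$ is also convex.

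On the side of the inequalities, the use of capacities is due to Maz'ya \cite{M}, and their link with weak Poincar\'e inequalities to Barthe, Cattiaux and Roberto \cite{BCR}. Our formula for $\CP$ is the analogue of the criterion of Maz'ya and Netrusov \cite{MN} for trace inequalities; see also \cite{SV} for criteria based on Green potentials. The new difficulty is that there is no fixed set on which the test functions vanish. We overcome it by averaging over random signs.

\medskip
Section~\ref{sec:crit} contains the two criteria. Section~\ref{sec:weak} relates them to weak inequalities and computes $T$ in examples. Section~\ref{sec:pme} deals with (WPME).

Throughout, $c$ and $C$ are positive constants that may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$. Unless stated otherwise, they depend only on $q$ in Section~\ref{sec:crit}, and only on $m$ and $p$ in Section~\ref{sec:pme}. In examples they may also depend on the measure. We write $\mu(f)=\int f\,d\mu$.

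\section{Criteria for the two $L^q$-functional inequalities}\label{sec:crit}

\subsection{The measure-capacity profile}

Let $\mu$ be a Borel probability measure and $\nu$ a positive Borel measure on a Riemannian manifold $M$ without boundary. Put $\E(f)=\int|\nabla f|^2d\nu$. Let $\F$ be the set of bounded non-negative $f\in\mathcal C^1(M)$ with $\mu(f>0)\le1/2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:half}
\mu(g^2)\le2\,\Var(g)\qquad\text{if }\mu(g\ne0)\le1/2 .
\end{equation}
Recall that $\Capa(B,\Omega)=\inf\{\E(f):f\in\mathcal C^1(M),\ \one_B\le f\le\one_\Omega\}$, with $\inf\emptyset=+\infty$.

\begin{defi}\label{def:T}
For $0<s\le1/2$, let
$$
\Phi(s)=\inf\{\Capa(B,\Omega):\mu(B)\ge s,\ \mu(\Omega)\le1/2\},\qquad
T(s)=\sup_{s\le\sigma\le1/2}\frac{\sigma}{\Phi(\sigma)} .
$$
\end{defi}

Thus $\Phi(s)$ is the infimum of $\E(f)$ over all $f\in\F$ with $f\le1$ and $\mu(f=1)\ge s$. The function $\Phi$ is non-decreasing and $T$ is non-increasing.

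Set $T_k=2^{-k}/\Phi(2^{-k})$ for $k\ge1$. On $(2^{-k-1},2^{-k}]$ we have $T\le2\max_{2\le j\le k+1}T_j$. Hence, for $\phi\ge0$ non-decreasing and $h\ge0$,
\begin{equation}\label{eq:dyadic}
\int_0^{1/2}\phi(T)\,h\,ds\le\sum_{j\ge2}\phi(2T_j)\int_0^{2^{1-j}}h\,ds .
\end{equation}

Let $g^*(s)=\inf\{y\ge0:\mu(|g|>y)\le s\}$ be the decreasing rearrangement of $g$. Fix $\chi\in\mathcal C^1(\R)$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $0\le\chi'\le2$. The first lemma is a form of Maz'ya's truncation argument \cite{M}. We use the convention $0/0=0$.

\begin{lem}\label{lem:hardy}
Let $a$ be a median of $f\in\mathcal C^1(M)$ and $F_\pm=(f-a)_\pm$. Then
$$
\int_0^{1/2}\frac{(F_+^*)^2+(F_-^*)^2}{T}\,ds\le64\,\E(f).
$$
\end{lem}

\begin{proof}
For $j\in\mathbb Z$, let $s_j=\mu(F_+>2^j)\le1/2$. If $s_j>0$, then $T\ge s_j/\Phi(s_j)$ on $(0,s_j)$, and $\chi(2^{1-j}(f-a)-1)$ is admissible for $\Phi(s_j)$. Therefore
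$$
\int_0^{s_j}\frac{ds}T\le\Phi(s_j)\le4^{2-j}\int_{\{2^{j-1}<F_+<2^j\}}|\nabla f|^2d\nu .
$$
Since $(F_+^*)^2\le\sum_j4^{j+1}\one_{(0,s_j)}$, the contribution of $F_+$ is at most $64\int_{\{f>a\}}|\nabla f|^2d\nu$. The same argument applies to $F_-$ on $\{f<a\}$.
\end{proof}

Let $\ell(s)$ be either $1$ or $\log(e/s)$, and put $\|g\|_\ell=\int_0^1g^*\ell\,ds$. Since $\ell$ is non-increasing, this is a norm. It is monotone and continuous along increasing sequences of non-negative functions. Chebyshev's integral inequality gives $\|1\|_\ell\,\mu(|g|)\le\|g\|_\ell$. Put $w_k=\int_{2^{-k-1}}^{2^{-k}}\ell\,ds$.

The second lemma combines test functions from all scales, although their zero sets are unrelated.

\begin{lem}\label{lem:signs}
Let $A$ be continuous and non-decreasing on $[0,\infty)$, with $A(0)=0$ and $A(2x)\le4A(x)$. Assume that, for some $\lambda>0$ and $K\ge0$,
$$
\|A(F)\|_\ell\le\lambda\,\E(F)+K\qquad\forall\,F\in\F .
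$$
Then every finitely supported non-negative sequence $(\tau_k)_{k\ge1}$ satisfies
$$
\sum_kw_kA(\tau_k)\le32\,\lambda\sum_k\tau_k^2\,\Phi(2^{-k})+64\,K ,
$$
where the sums run over the indices with $\tau_k>0$.
\end{lem}

\begin{proof}
Let $f\in\mathcal C^1(M)$ be bounded, with median $a$. The two functions $\sqrt{(f-a)_\pm^2+\delta^2}-\delta$ belong to $\F$, and their energies add up to at most $\E(f)$. Letting $\delta\downarrow0$, we get
\begin{equation}\label{eq:centered}
\|A(|f-a|)\|_\ell\le\lambda\,\E(f)+2K .
\end{equation}

We may assume that $\Phi(2^{-k})<\infty$ whenever $\tau_k>0$. Choose $f_k$ of finite energy, admissible for $\Phi(2^{-k})$. With independent uniform signs $\epsilon_k$, put
$$
G=\max_k\tau_kf_k,\qquad X=\sum_k\epsilon_k\tau_kf_k ,
$$
and let $a_X$ be a median of $X$ under $\mu$.

Fix $x\in M$ and choose $k$ with $G(x)=\tau_kf_k(x)$. If $f_k(y)=0$, then $X(x)-X(y)=\epsilon_kG(x)+Y$ with $Y$ independent of $\epsilon_k$. So $|X(x)-X(y)|\ge G(x)$ with probability at least $1/2$. Such points $y$ form a set of measure at least $1/2$. Since $A(b+b')\le4A(b)+4A(b')$, we obtain
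$$
A(G(x))\le4\,\mathbb E\int A(|X(x)-X(y)|)\,d\mu(y)
\le16\,\mathbb E\Big[A(|X(x)-a_X|)+\mu\big(A(|X-a_X|)\big)\Big].
$$
Taking norms and using \eqref{eq:centered},
$$
\|A(G)\|_\ell\le32\,\mathbb E\,\|A(|X-a_X|)\|_\ell\le32\,\lambda\sum_k\tau_k^2\,\E(f_k)+64\,K .
$$
Finally $G^*\ge\tau_k$ on $(0,2^{-k})$, so the left side is at least $\sum_kw_kA(\tau_k)$. Take the infimum over the $f_k$.
\end{proof}

\subsection{Necessary and sufficient conditions}

From now on, $\CP$ and $\CLS$ are the best constants in \eqref{eq:def}, possibly infinite.

\begin{thm}\label{thm:crit}
Let $q\in(0,1)$ and $r=q/(1-q)$. Then
$$
\CP^{\,r}\asymp\int_0^{1/2}T(s)^r\,ds,\qquad
\CLS^{\,r}\asymp\int_0^{1/2}T(s)^r\log^{r+1}(e/s)\,ds .
$$
The same holds with $s/\Phi(s)$ in place of $T(s)$.
\end{thm}

\begin{proof}
Take $\ell=1$ for the variance and $\ell=\log(e/s)$ for the entropy. Put $I=\int_0^{1/2}T^r\ell^{r+1}ds$, and note that $r+1=1/(1-q)$.

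\emph{Upper bounds.} Assume $I<\infty$. Let $f\ge0$ have finite energy and median $a$, and put $g=(f^q-a^q)^2\le F_+^{2q}+F_-^{2q}$. H\"older's inequality and Lemma~\ref{lem:hardy} give
$$
\|g\|_\ell\le2\,(64\,\E(f))^q\,I^{1-q}.
$$
For the variance, it remains to use $\Var(f^q)\le\mu(g)$. For the entropy, we use Rothaus' inequality \cite{R}: $\Ent(h^2)\le\Ent((h-b)^2)+2\mu((h-b)^2)$ for all $b\in\R$. As $g^*(s)\le\mu(g)/s$, it yields
$$
\Ent(f^{2q})\le\int_0^1g^*(s)\big(\log(1/s)+2\big)\,ds\le2\,\|g\|_\ell .
$$

\emph{Lower bounds.} Assume that the constant under study is finite. We claim that
\begin{equation}\label{eq:onF}
\|F^{2q}\|_\ell\le D\,\E(F)^q\qquad\forall\,F\in\F ,
\end{equation}
with $D=2\CP^q$ or $D=5\CLS^q$ respectively. The first case follows from \eqref{eq:half}. In the second case, the rearrangement of $g=F^{2q}$ vanishes on $[1/2,1)$. By duality, $\Ent(g)\ge\int_0^{1/2}g^*h\,ds$ whenever $\int_0^{1/2}e^hds\le1$, and $h=\frac15\log(e/s)$ satisfies this condition.

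Since $D\,\E^q\le\E+D^{r+1}$, Lemma~\ref{lem:signs} applies with $A(x)=x^{2q}$, $\lambda=1$ and $K=D^{r+1}$. Letting a single $\tau_k$ tend to infinity shows that $\Phi(2^{-k})>0$. Now take $\tau_k^{2(1-q)}=w_k/(64\,\Phi(2^{-k}))$ for $k\le n$, and let $n\to\infty$. This gives
$$
\sum_{k\ge1}\frac{w_k^{r+1}}{(64\,\Phi(2^{-k}))^r}\le128\,D^{r+1}.
$$
The $k$-th term is comparable to $2^{-k}\ell(2^{-k})^{r+1}T_k^r$. By \eqref{eq:dyadic}, $I\le CD^{r+1}$. This is the desired bound, because $q(r+1)=r$.

The last assertion follows from \eqref{eq:dyadic} and from $T_k/2\le s/\Phi(s)\le T(s)$ on $[2^{-k-1},2^{-k}]$.
\end{proof}

The sufficient condition of \cite[Theorem~2.5]{DGGW} reads $\CLS\le C\beta_{\rm LS}$, where
$$
\beta_{\rm LS}^{\,r}=\sup\sum_{k\in\mathbb Z}\frac{\big[\mu(\Omega_k)\log(1+e^2/\mu(\Omega_k))\big]^{r+1}}{\Capa(\Omega_k,\Omega_{k+1})^r}.
$$
The supremum runs over increasing sequences of subsets of a set of measure at most $1/2$. The converse is left open after Corollary~3.9 of that paper.

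\begin{cor}\label{cor:beta}
If $q\in[1/2,1)$, then $\CLS\asymp\beta_{\rm LS}$.
\end{cor}

\begin{proof}
Fix a sequence $(\Omega_k)$ and put $c_k=\Capa(\Omega_k,\Omega_{k+1})$. Let $J$ be a finite set of indices with $c_k<\infty$ and $2^{-j-1}<\mu(\Omega_k)\le2^{-j}$. For $k\in J$, choose $f_k$ admissible for $c_k$.

The gradient of $f_k$ vanishes outside $\{0<f_k<1\}\subset\Omega_{k+1}\setminus\Omega_k$, and these sets are disjoint. A convex combination $\sum_J\theta_kf_k$ is therefore admissible for $\Phi(2^{-j-1})$, with energy $\sum_J\theta_k^2\E(f_k)$. Optimizing gives $\sum_Jc_k^{-1}\le1/\Phi(2^{-j-1})$. As $r\ge1$, we get $\sum_Jc_k^{-r}\le(2^{j+1}T(2^{-j-1}))^r$. By Theorem~\ref{thm:crit},
\[
\beta_{\rm LS}^{\,r}\le C\sum_{j\ge1}2^{-j}j^{r+1}\,T(2^{-j-1})^r\le C\,\CLS^{\,r}.\qedhere
\]
\end{proof}

The restriction $q\ge1/2$ is necessary. Let $\mu=\nu=\mu_\psi$ with $\psi$ locally bounded, and take concentric balls of radii $\rho(1+k/n)$, $0\le k\le n$, with $\rho$ small. Each capacity is $O(n)$, so the sum is at least of order $n^{1-r}$. Hence $\beta_{\rm LS}=\infty$ for all such weights when $q<1/2$. The same is true of the constant $\beta_{\rm P}$ of \cite{DGGW}, which is defined without the logarithm. Theorem~\ref{thm:crit} has no such restriction.

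\section{Weak inequalities and explicit conditions}\label{sec:weak}

\subsection{Weak Poincar\'e inequalities}

Let $\beta(s)$ be the smallest constant such that all bounded $f\in\mathcal C^1(M)$ of finite energy satisfy
$$
\Var(f)\le\beta(s)\,\E(f)+s\,\mathbf{Osc}_\mu(f)^2 ,
$$
where $\mathbf{Osc}_\mu$ is the essential oscillation. For $q\ge1/2$, it is shown in \cite{DGGW} that the $L^q$-Poincar\'e inequality follows from $\beta\in L^r$ and implies $\beta(s)=O(s^{-1/r})$. The first condition turns out to be the exact one. The comparison between $\beta$ and $T$ below is that of \cite{BCR}, up to constants.

\begin{prop}\label{prop:weak}
For $0<s<1/2$ we have $\beta(s)\le64\,T(s)$ and $T(s)\le4\,\beta(s/4)$. Hence Theorem~\ref{thm:crit} holds with $\beta$ in place of $T$.
\end{prop}

\begin{proof}
Write $\Var(f)\le\int_0^{1/2}[(F_+^*)^2+(F_-^*)^2]$. The integral over $(0,s)$ is at most $s\,\mathbf{Osc}_\mu(f)^2$. By Lemma~\ref{lem:hardy}, the rest is at most $64\,T(s)\,\E(f)$.

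Conversely, if $f$ is admissible for $\Phi(\sigma)$ with $\sigma\ge s$, then \eqref{eq:half} gives $\sigma/2\le\beta(s/4)\,\E(f)+\sigma/4$.
\end{proof}

\subsection{Hardy conditions on $\R$}

Let $\mu$ and $\nu$ have positive continuous densities on $\R$, and let $\rho_\nu$ be that of $\nu$. For $s\le1/2$, define $x_\pm(s)$ and $R(s)$ by
$$
\mu\big((-\infty,x_-(s))\big)=\mu\big((x_+(s),\infty)\big)=s,\qquad R(s)=\int_{x_-(s)}^{x_+(s)}\frac{dx}{\rho_\nu}.
$$

\begin{prop}
Let $q\in(0,1)$. The $L^q$-Poincar\'e inequality holds if and only if $\int_0^{1/2}(sR(s))^rds<\infty$. The $L^q$-logarithmic Sobolev inequality holds if and only if
$$
\int_0^{1/2}(sR(s))^r\log^{r+1}(e/s)\,ds<\infty .
$$
\end{prop}

\begin{proof}
A function admissible for $\Phi(s)$ takes both values $0$ and $1$ on $[x_-(s/4),x_+(s/4)]$. So $1/\Phi(s)\le R(s/4)$ by the Cauchy--Schwarz inequality. Functions that go from $0$ at the median to $1$ at $x_+(s)$, or at $x_-(s)$, give $1/\Phi(s)\ge R(s)/2$. Apply Theorem~\ref{thm:crit}.
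\end{proof}

The first condition is the classical one for Hardy's inequality \cite{SS}. In \cite[Proposition~3.10]{DGGW}, the second condition is stated as sufficient with $\log^r$. That exponent has to be raised to $r+1$, in agreement with the last example of Section~3.4 there.

\subsection{Examples}\label{sec:ex}

Let $\mu=\nu=\mu_\psi$ on $\R^d$, with $\psi(x)=W(x)+\sum_i\psi_0(x_i)$ and $W$ bounded. As $s\to0$:
\begin{enumerate}
\item[(i)] if $\psi_0(x)=(1+\alpha)\log(1+|x|)$ with $\alpha>0$, then $T(s)\asymp s^{-2/\alpha}$;
\item[(ii)] if $\psi_0(x)=|x|^\theta$ with $0<\theta<1$, then $T(s)\asymp\log^{2/\theta-2}(1/s)$.
\end{enumerate}
For $d=1$ and $W=0$, these are the known upper bounds on $\beta$, see \cite{RW,BCR}. By subadditivity of the variance, the product measure admits the function $\beta(s/d)$, and a bounded $W$ only changes constants. Proposition~\ref{prop:weak} then gives the upper bounds on $T$.

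For the lower bounds, use $\chi((x_1-L)/\rho)$ with $L$ large, where $\rho=L$ in (i) and $\rho=L^{1-\theta}$ in (ii). In both cases $s=\mu(x_1\ge L+\rho)$ is comparable to $\mu(x_1\ge L)$, so $T(s)\ge c\rho^2$.

\section{Application to the decay of solutions of (WPME)}\label{sec:pme}

Let $m>1$ and $\mu=\nu=\mu_\psi$, where $\psi$ is a locally bounded Borel function on $\R^d$. Then $0<T(s)<\infty$ for $s<1/2$. Positivity follows by testing with a function of $x_1$. Finiteness follows from the Poincar\'e inequality on a ball whose complement has measure at most $s/2$.

\subsection{Solutions and entropies}

Let $\V=\{f\in H^1_{\rm loc}:f,|\nabla f|\in L^2(\mu)\}$. This space contains the constants, and $\mathcal C_c^\infty$ is dense in it. The form $\E$ is a Dirichlet form with domain $\V$, and $\GI:\V\to\V'$ is the associated operator.

We use the following standard result, see \cite[Section~3.3]{AMS}. Let $P\in\mathcal C^1(\R)$ with $P(0)=0$ and $P'$ between two positive constants. For each $u_0\in L^2(\mu)$, the equation $\partial_tu=\GI P(u)$ has a unique solution in $L^2_{\rm loc}([0,\infty);\V)\cap H^1_{\rm loc}([0,\infty);\V')$. For two solutions, $\mu((u-\hat u)_+)$ is non-increasing in time.

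Call a function \emph{regular} if it lies between two positive constants. Constants are solutions, so these bounds are preserved. Choosing $P(z)=z^m$ between them, we obtain the solution of (WPME) for regular data. Its mass $\mu(u)$ is constant. The solution map extends by continuity to an order-preserving contraction of $L^1_+(\mu)$. This is the usual notion of limit solution, as in \cite{GMP}, and it is the one we use. If $u$ is a solution, so is $\kappa\,u(\kappa^{m-1}t)$ for $\kappa>0$. It is therefore enough to consider solutions of unit mass.

\medskip
Fix $p\ge1$ and set
$$
\gamma=\frac{p+m-1}2,\qquad q=\frac p{2\gamma},\qquad r=\frac q{1-q}=\frac p{m-1},
$$
$$
\Psi(z)=\int_1^z(z-y)\,y^{p-2}dy,\qquad\Sigma_p(u)=\int\Psi(u)\,d\mu .
$$
For unit mass, $\Sigma_2(u)=\frac12\Var(u)$ and $\Sigma_1(u)=\Ent(u)$. The corresponding values of $q$ are $2/(m+1)$ and $1/m$, as in \cite{DGGW}. For regular solutions, the chain rule gives
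\begin{equation}\label{eq:diss}
\frac d{dt}\Sigma_p(u)=-\frac m{\gamma^2}\,\E(u^\gamma)\qquad\text{for a.e. }t .
\end{equation}
We want to estimate
$$
\Sp(t)=\sup\{\Sigma_p(u(t)):u_0\ge0,\ \mu(u_0)=1\}.
$$
By Fatou's lemma, the supremum may be restricted to regular data. For $\lambda>0$, define
$$
H_p(\lambda)=\int_{\{T>\lambda\}}\Big(\frac T\lambda\Big)^rds,\qquad
\bar H_p(\lambda)=\begin{cases}H_p(\lambda)&\text{if }p>1,\\[2pt]
\displaystyle\int_{\{T>\lambda\}}\Big(\frac T\lambda\Big)^r\log^{r+1}\Big(\frac{eT}\lambda\Big)ds&\text{if }p=1.\end{cases}
$$
Each of these non-increasing functions is either finite everywhere or infinite everywhere. If $\zeta(\lambda)\le1/2$ is the length of the interval $\{T>\lambda\}$, then
\begin{equation}\label{eq:Hcomp}
H_p(\lambda)\le(\lambda'/\lambda)^r\big(H_p(\lambda')+\zeta(\lambda)\big)\qquad\text{for }\lambda\le\lambda' .
\end{equation}

\subsection{Two estimates}

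The first estimate plays the role of a weak Poincar\'e inequality. It contains no oscillation term: only the mass is prescribed.

\begin{lem}\label{lem:nlweak}
Let $u\in\V$ be regular, with $\mu(u)=1$. For all $\lambda>0$,
$$
\Sigma_p(u)\le C\big(\lambda\,\E(u^\gamma)+\bar H_p(\lambda)\big).
$$
\end{lem}

\begin{proof}
Let $A(x)=\min\{x^2,x^{2q}\}$. Put $\bar A=A$ if $p>1$, and $\bar A(x)=A(x)\log(e+x)$ if $p=1$. Let $h(\theta)$ be $0$ for $\theta\le1$. For $\theta>1$, let it be $\theta^r$ if $p>1$, and $\theta^r\log^{r+1}(e\theta)$ if $p=1$. We claim that
\begin{equation}\label{eq:young}
\bar A(x)\le C\big(x^2/\theta+h(\theta)\big)\qquad\text{for }x\ge0,\ \theta>0 .
\end{equation}
For $\theta\le1$, this follows from $\bar A(x)\le Cx^2$. Let $\theta>1$ and suppose that $\bar A(x)>x^2/\theta$. If $p>1$, then $x^{2(1-q)}<\theta$, so $\bar A(x)\le\theta^r$. If $p=1$, then $x^{2(1-q)}<\theta\log(e+x)$. This forces $\log(e+x)\le C\log(e\theta)$, and therefore $\bar A(x)\le\theta^r\log^{r+1}(e+x)\le Ch(\theta)$. The claim is proved.

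Apply \eqref{eq:young} with $x=F_\pm^*(s)$ and $\theta=T(s)/\lambda$. By Lemma~\ref{lem:hardy}, every $f\in\mathcal C^1$ with median $a$ satisfies
$$
\mu\big(\bar A(|f-a|)\big)\le C\big(\lambda\,\E(f)+\bar H_p(\lambda)\big).
$$
By density and Fatou's lemma, this holds for every $f\in\V$ and some median $a$ of $f$. Indeed, the medians of an approximating sequence accumulate at a median of $f$. We take $f=u^\gamma$. It remains to show that, for any median $b$ of $u$,
\begin{equation}\label{eq:med}
\Sigma_p(u)\le C\,\mu\big(\bar A(|u^\gamma-b^\gamma|)\big).
\end{equation}
Note that $b\le2$ by Markov's inequality.

Suppose $b\ge1/2$, and let $\Psi_b(z)=\int_b^z(z-y)y^{p-2}dy$. As $\Psi_b-\Psi$ is affine, $\mu(\Psi_b(u))=\Sigma_p(u)+\Psi_b(1)\ge\Sigma_p(u)$. On $[0,4]$ we have $\Psi_b(z)\le C(z-b)^2$ and $|z^\gamma-b^\gamma|\ge c|z-b|$. On $[4,\infty)$ we have $z^\gamma-b^\gamma\ge cz^\gamma$, while $\Psi_b(z)$ is at most $Cz^p$ if $p>1$ and $Cz\log z$ if $p=1$. Since $2q\gamma=p$, we get $\Psi_b(z)\le C\bar A(|z^\gamma-b^\gamma|)$ for all $z\ge0$, and \eqref{eq:med} follows.

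Suppose $b<1/2$. Then $\mu((u-1)_+)=\mu((1-u)_+)\ge1/4$. Since $\Psi\le1$ on $[0,1]$,
$$
\Sigma_p(u)\le\int_{\{u>1\}}\big(4u+\Psi(u)\big)\,d\mu .
$$
For $z>1$ we have $z^\gamma-b^\gamma\ge cz^\gamma$, so $4z+\Psi(z)\le C\bar A(z^\gamma-b^\gamma)$. This proves \eqref{eq:med}.
\end{proof}

The second estimate shows that a datum with small entropy production keeps its entropy for a long time. We do not know that $\E(u^\gamma)$ decreases along the flow. Instead we work on the set $\{u<u_0\}$, where the diffusivity is bounded by its initial value. Put
$$
J(v)=\int v^{p-2}(v-1)_+^2\,d\mu,\qquad\Sigma_p^+(v)=\int\Psi(\max\{v,1\})\,d\mu\le\Sigma_p(v).
$$

\begin{lem}\label{lem:persist}
Let $u_0\in\V$ be regular, of any mass. For all $t\ge0$,
$$
J(u_0)\le C\,\Sigma_p^+(u(t))+C\,t\,\E(u_0^\gamma).
$$
\end{lem}

\begin{proof}
Let $v=(u_0-u)_+$. The function $u_0^{p-2}v$ is a Lipschitz function of $(u_0,u)$ on their range, so it lies in $L^2_{\rm loc}([0,\infty);\V)$. We use it as a test function; the chain rule in time is justified by mollifying $u$ in $t$. We obtain
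\begin{align*}
\frac12\frac d{dt}\int u_0^{p-2}v^2d\mu&=\int\nabla u^m\cdot\nabla(u_0^{p-2}v)\,d\mu\\
&=m\int_{\{u<u_0\}}u^{m-1}u_0^{p-2}\Big[\Big(1+(p-2)\frac v{u_0}\Big)\nabla u\cdot\nabla u_0-|\nabla u|^2\Big]d\mu\\
&\le\frac m4\,(1+|p-2|)^2\int u_0^{m+p-3}|\nabla u_0|^2d\mu .
\end{align*}
In the last step we used $0\le v\le u_0$, Young's inequality and $u^{m-1}\le u_0^{m-1}$. Hence
$$
\int u_0^{p-2}(u_0-u(t))_+^2\,d\mu\le C\,t\,\E(u_0^\gamma).
$$
It now suffices to check that, for $z\ge1$ and $y\ge0$,
$$
z^{p-2}(z-1)^2\le C\,\Psi(\max\{y,1\})+4z^{p-2}(z-y)_+^2 .
$$
If $y\le(1+z)/2$, the last term is enough. Otherwise $\Psi(y)\ge\Psi((1+z)/2)\ge c\,z^{p-2}(z-1)^2$.
\end{proof}

\subsection{Upper and lower bounds on the decay}

If $\bar H_p$ is finite, it tends to $0$ at infinity by dominated convergence. We then set
$$
\Lambda(w)=\inf\{\lambda>0:\bar H_p(\lambda)\le w\}\in(0,\infty),\qquad w>0 .
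$$
Since $\bar H_p(\lambda)=O(\lambda^{-r-1})$ as $\lambda\to0$, the function $\Lambda(w)/w$ is integrable at infinity.

\begin{thm}\label{thm:main}
Let $m>1$ and $p\ge1$. There are constants $c,C>0$, depending only on $m$ and $p$, with the following properties.
\begin{enumerate}
\item[\rm(i)] If $\bar H_p$ is finite, then for all $\ep>0$,
$$
\Sp(t)\le C\ep\qquad\text{whenever}\qquad t\ge C\int_\ep^\infty\Lambda(w)\,\frac{dw}w .
$$
\item[\rm(ii)] For all $t>0$ and $\lambda>0$,
$$
\Sp(t)\ge c\,\min\{1,H_p(\lambda)\}\,e^{-Ct/\lambda}.
$$
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Proof of} (i). We optimize $\lambda$ at each time, as is done for linear weak Poincar\'e inequalities in \cite{ALPW}. Let $u$ be a regular solution of unit mass and $y(t)=\Sigma_p(u(t))$. By \eqref{eq:diss} and Lemma~\ref{lem:nlweak}, for a.e.\ $t$,
$$
y\le C_0\big(-\lambda y'+\bar H_p(\lambda)\big)\qquad\forall\,\lambda>0 .
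$$
Put $z=y/(2C_0)$. While $z>0$, letting $\lambda\downarrow\Lambda(z)$ gives $z\le-2C_0\Lambda(z)z'$. If $z(t)>\ep$, integration yields $t<2C_0\int_\ep^\infty\Lambda(w)\,dw/w$. This proves (i).

\medskip
\emph{Proof of} (ii). We shall prove the two bounds
\begin{equation}\label{eq:two}
\Sp(t)\ge c\min\{1,H_p(C_1t)\},\qquad\Sp(t)\ge c\,\zeta(\lambda)\,e^{-8mt/\lambda}.
\end{equation}
If $\lambda\ge C_1t$, the first one gives (ii). If $\lambda<C_1t$, combine both with \eqref{eq:Hcomp} for $\lambda'=C_1t$, and use $(C_1t/\lambda)^r\le e^{rC_1t/\lambda}$.

\smallskip
\emph{Step 1: a test function.} Fix $\lambda>0$, let $A(x)=\min\{x^2,x^{2q}\}$, and put
$$
K=\sup_{F\in\F}\big[\mu(A(F))-\lambda\,\E(F)\big].
$$
We claim that $H_p(256\lambda)\le512K$. If $K<\infty$, apply Lemma~\ref{lem:signs} with $\ell=1$. Take $\tau_k^{2(1-q)}=T_k/(128\lambda)$ for finitely many $k$ with $T_k>128\lambda$, and $\tau_k=0$ otherwise. For these indices, $w_kA(\tau_k)=2^{-k-1}\tau_k^{2q}$ and $32\lambda\tau_k^2\Phi(2^{-k})=2^{-k-2}\tau_k^{2q}$. Therefore
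$$
\sum_{k:\,T_k>128\lambda}2^{-k-2}\Big(\frac{T_k}{128\lambda}\Big)^r\le64K ,
$$
and the claim follows from \eqref{eq:dyadic}.

Let $Q=\min\{1,H_p(256\lambda)\}/1024$, and assume $Q>0$. There is $F\in\F$ with $\mu(A(F))\ge\lambda\E(F)+Q$. Since $A(\theta x)\ge\theta^2A(x)$ for $0<\theta\le1$, we can multiply $F$ by such a $\theta$ so that
$$
\mu(A(F))=Q,\qquad\E(F)\le Q/\lambda .
$$

\emph{Step 2: the first bound.} Define
$$
g=(1+F)^{1/\gamma}-1,\qquad\bar g=\mu(g),\qquad u_0=\frac{1+g}{1+\bar g}.
$$
Then $u_0\in\V$ is regular and has unit mass, and $\E(u_0^\gamma)\le Q/\lambda$. We show that $J(u_0)\ge cQ$.

The function $B=g^2(1+g)^{p-2}$ satisfies $B\asymp A(F)$ and $B\ge g^2/(1+g)$. In particular $g\le1+2B$, so $\bar g\le C$. Let $E=\{g\ge\frac32\bar g\}$. Since $\mu(g>0)\le1/2$, we have $\int_Eg\,d\mu\ge\bar g/4$. Thus
$$
\int_EB\,d\mu\ge c\,\bar g\int_Eg\,d\mu\ge c\,\bar g^2,\qquad\int_{E^c}B\,d\mu\le C\bar g^2 .
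$$
It follows that $\int_EB\,d\mu\ge c\,\mu(B)\ge cQ$. On $E$ we have $u_0-1\ge cg$ and $u_0\asymp1+g$. Hence $J(u_0)\ge cQ$.

Lemma~\ref{lem:persist} now gives $\Sigma_p(u(t))\ge(c-Ct/\lambda)\,Q$. Taking for $\lambda$ a large multiple of $t$ proves the first bound in \eqref{eq:two}.

\smallskip
\emph{Step 3: the second bound.} Let $0<s<\zeta(\lambda)$, so that $T(s)>\lambda$. There are $\sigma\ge s$ and $f$ admissible for $\Phi(\sigma)$ with $\E(f)\le\sigma/\lambda$. Let $\|\cdot\|$ be the norm of $L^2(\mu)$ and $g=f-\mu(f)$. By \eqref{eq:half},
$$
|g|\le1,\qquad\|g\|^2\ge\sigma/2,\qquad\E(g)\le2\|g\|^2/\lambda .
$$
The spectral theorem and Jensen's inequality give $\|e^{mt\GI}g\|\ge e^{-2mt/\lambda}\|g\|$.

Take $u_0=1+\eta g$ with $0<\eta\le1/2$. Then $|u-1|\le\eta$, and \eqref{eq:diss} gives $\int_0^\infty\E(u)\,dt\le C\eta^2\|g\|^2$. The difference $z=u-1-\eta\,e^{mt\GI}g$ satisfies
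$$
\frac12\frac d{dt}\|z\|^2=-m\,\E(z)-m\int(u^{m-1}-1)\,\nabla u\cdot\nabla z\,d\mu\le C\eta^2\,\E(u).
$$
So $\|z(t)\|\le C_2\eta^2\|g\|$ for all $t$, with some $C_2\ge1$, and
$$
\|u(t)-1\|\ge\eta\,\|g\|\,\big(e^{-2mt/\lambda}-C_2\eta\big).
$$
For the given $t$, choose $\eta=e^{-2mt/\lambda}/(2C_2)$. Then $\Sigma_p(u(t))\ge c\|u(t)-1\|^2\ge c\,s\,e^{-8mt/\lambda}$. Letting $s\uparrow\zeta(\lambda)$ completes the proof.
\end{proof}

Here are more explicit forms of these bounds. Part (iii) is modelled on Kozma's estimate \cite{K} of the accuracy of the spectral profile bound \cite{GMT} for finite Markov chains.

\begin{cor}\label{cor:rates}
If $p>1$, then $\bar H_p$ is finite if and only if the $L^q$-Poincar\'e inequality holds. If $p=1$, it is finite if and only if the $L^q$-logarithmic Sobolev inequality holds. Assume that $\bar H_p$ is finite.
\begin{enumerate}
\item[\rm(i)] We have $\Sp(t)=o(t^{-p/(m-1)})$ as $t\to\infty$.
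\item[\rm(ii)] If $\bar H_p(\lambda)\le D\,\bar H_p(2\lambda)$ for some $D>1$ and all $\lambda>0$, then
$$
c\min\{1,H_p(t)\}\le\Sp(t)\le C(m,p,D)\,\bar H_p(t)\qquad\forall\,t>0 .
$$
\item[\rm(iii)] Let $p>1$ and $t_p(\ep)=\inf\{t>0:\Sp(t)\le\ep\}$. For $0<\ep\le1$, put $\Theta(\ep)=\sup_{\ep\le w\le1}\Lambda(w)\log(ew/\ep)$. Then
$$
t_p(c\,\ep)\ge c\,\Theta(\ep),\qquad t_p(C\ep)\le C\,\Theta(\ep)\,\big(1+\log\log(e/\ep)\big).
$$
\end{enumerate}
\end{cor}

\begin{proof}
For $p>1$, the first assertion is Theorem~\ref{thm:crit}. For $p=1$, we must check that $\int T^r\log^{r+1}(e+T)\,ds$ and $\int T^r\log^{r+1}(e/s)\,ds$ converge together. If the second converges, then $T(s)^r=O(1/s)$ by monotonicity, so the first converges. For the converse, split the integral according to whether $T(s)^r\le s^{-1/2}$ or not.

(i) By dominated convergence, $\lambda^r\bar H_p(\lambda)\to0$ as $\lambda\to\infty$. So $\Lambda(w)=o(w^{-1/r})$ as $w\to0$, and $\int_\ep^\infty\Lambda(w)\,dw/w=o(\ep^{-1/r})$. Apply Theorem~\ref{thm:main}(i).

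(ii) The lower bound is Theorem~\ref{thm:main}(ii) with $\lambda=t$. Let $N=\log_2D$ and $w_0=D\bar H_p(t)>0$. For $\lambda\le t$ we have $\bar H_p(\lambda)\le w_0(t/\lambda)^N$. Hence $\Lambda(w)\le t\,(w_0/w)^{1/N}$ for $w\ge w_0$, and
$$
\int_{Lw_0}^\infty\Lambda(w)\,\frac{dw}w\le N\,t\,L^{-1/N}\qquad\text{for }L\ge1 .
$$
Apply Theorem~\ref{thm:main}(i) with $\ep=Lw_0$ and $L$ large.

(iii) Letting $\lambda\uparrow\Lambda(w)$ in Theorem~\ref{thm:main}(ii) gives $\Sp(t)\ge c\,w\,e^{-Ct/\Lambda(w)}$ for $w\le1$. This yields the first bound. By \eqref{eq:Hcomp}, $\Lambda(w)\le\Lambda(1)(2/w)^{1/r}$ for $w\ge2$. Therefore
$$
\int_\ep^\infty\Lambda(w)\,\frac{dw}w\le C\Lambda(1)+\Theta(\ep)\int_\ep^1\frac{dw}{w\log(ew/\ep)}\le C\,\Theta(\ep)\,\big(1+\log\log(e/\ep)\big),
$$
and Theorem~\ref{thm:main}(i) gives the second bound.
\end{proof}

When $p>1$, the only alternative to Corollary~\ref{cor:rates}(i) is the absence of any rate.

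\begin{thm}\label{thm:slow}
Let $p>1$, and assume that the $L^q$-Poincar\'e inequality fails for $q=p/(p+m-1)$.
\begin{enumerate}
\item[\rm(i)] For every function $\omega$ tending to $0$ at infinity, there is a non-negative $u_0\in L^p(\mu)$ of unit mass such that $\Sigma_p(u(t))\ge\omega(t)$ for all large $t$.
\item[\rm(ii)] There is a non-negative $u_0$ of unit mass such that $u(t)\notin L^p(\mu)$ for all $t\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $\delta>0$. By the proof of Theorem~\ref{thm:crit}, inequality \eqref{eq:onF} with $\ell=1$ fails for every $D$. So there are $F_n\in\F$ with $\mu(F_n^{2q})=\delta^p$ and $\E(F_n)\to0$. As $T$ is finite and $0$ is a median of $F_n$, Lemma~\ref{lem:hardy} shows that $F_n\to0$ in measure. Consequently $\mu(\phi(F_n))\to\kappa\delta^p$ for every continuous $\phi$ with $\phi(0)=0$ and $\phi(x)/x^{2q}\to\kappa$ at infinity.

For $h_n=(2^{-\gamma}+F_n)^{1/\gamma}-\frac12\ge0$, this gives, since $p>1$,
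$$
\mu(h_n)\to0,\qquad\mu(h_n^p)\to\delta^p,\qquad J(\tfrac12+h_n)\to\delta^p .
$$
Moreover $\E((\frac12+h_n)^\gamma)=\E(F_n)\to0$.

Now let $(\delta_k)_{k\ge1}$ and $(t_k)_{k\ge1}$ be positive sequences. For each $k$, apply this construction with $\delta=\delta_k$ and let $g_k=h_n$ with $n$ large. We can ensure that $\mu(g_k)\le2^{-k-1}$ and $\|g_k\|_{L^p}\le2\delta_k$. By Lemma~\ref{lem:persist}, we can also ensure that the solution $v_k$ with datum $\frac12+g_k$ satisfies $\Sigma_p^+(v_k(t))\ge c_0\delta_k^p$ for $t\le t_k$, where $c_0=c_0(m,p)>0$.

Put $u_0=b+\sum_kg_k$, where $b\ge1/2$ makes the mass equal to $1$. By comparison, $u\ge v_k$ for every $k$. Since $\Sigma_p^+$ is monotone,
$$
\Sigma_p(u(t))\ge c_0\,\delta_k^p\qquad\text{for }t\le t_k .
$$
For (i), take $\delta_k=2^{-k}$ and choose $t_k\uparrow\infty$ with $\omega\le c_0\delta_{k+1}^p$ on $[t_k,\infty)$. Then $u_0\in L^p(\mu)$, and $\Sigma_p(u(t))\ge\omega(t)$ on each interval $[t_k,t_{k+1}]$. For (ii), take $\delta_k=t_k=k$.
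\end{proof}

\begin{exe}\label{ex:rates}
Let $m>1$ and $p\ge1$.

(i) For the Cauchy-type measures of Section~\ref{sec:ex}(i), the functions $H_p$ and $\bar H_p$ are finite if and only if $\alpha>2p/(m-1)$. In that case both are doubling, and comparable to $\lambda^{-\alpha/2}$ for $\lambda\ge1$. Corollary~\ref{cor:rates}(ii) gives
$$
\Sp(t)\asymp t^{-\alpha/2},\qquad t\ge1 .
$$
For $p=2$, the condition reads $m>(\alpha+4)/\alpha$. This is the setting of \cite[Example~4.6]{DGGW}, where the available rate was the slower $t^{-2/(m-1)}$. If $\alpha\le2p/(m-1)$, then $\Sp(t)\ge c$ for all $t$ by Theorem~\ref{thm:main}(ii).

(ii) For the measures of Section~\ref{sec:ex}(ii), put $\kappa=2/\theta-2$. Both $-\log H_p(\lambda)$ and $-\log\bar H_p(\lambda)$ are comparable to $\lambda^{1/\kappa}$ for large $\lambda$. So $\int_\ep^\infty\Lambda(w)\,dw/w\le C\log^{\kappa+1}(1/\ep)$ for small $\ep$. Theorem~\ref{thm:main}, with $\lambda=t^{\kappa/(\kappa+1)}$ in part (ii), gives
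$$
-\log\Sp(t)\asymp t^{\theta/(2-\theta)}\qquad\text{as }t\to\infty .
$$
The decay is thus a stretched exponential, uniformly over all data of unit mass, whereas the bounds of \cite{DGGW} for these measures are algebraic.
\end{exe}

\begin{thebibliography}{99}\small

\bibitem{AMS} L. Ambrosio, A. Mondino, G. Savar\'e, \emph{Nonlinear diffusion equations and curvature conditions in metric measure spaces}, Mem. Amer. Math. Soc. 262 (2019); arXiv:1509.07273.

\bibitem{ALPW} C. Andrieu, A. Lee, S. Power, A. Q. Wang, Comparison of Markov chains via weak Poincar\'e inequalities with application to pseudo-marginal MCMC, \emph{Ann. Statist.} 50 (2022), 3592--3618.

\bibitem{BCR} F. Barthe, P. Cattiaux, C. Roberto, Concentration for independent random variables with heavy tails, \emph{Appl. Math. Res. Express} (2005), 39--60.

\bibitem{DGGW} J. Dolbeault, I. Gentil, A. Guillin, F.-Y. Wang, $L^q$-functional inequalities and weighted porous media equations, \emph{Potential Anal.} 28 (2008), 35--59. Numbering refers to arXiv:math/0701037.

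\bibitem{GMT} S. Goel, R. Montenegro, P. Tetali, Mixing time bounds via the spectral profile, \emph{Electron. J. Probab.} 11 (2006), 1--26.

\bibitem{GMP} G. Grillo, M. Muratori, M. M. Porzio, Porous media equations with two weights: smoothing and decay properties of energy solutions via Poincar\'e inequalities, \emph{Discrete Contin. Dyn. Syst.} 33 (2013), 3599--3640.

\bibitem{K} G. Kozma, On the precision of the spectral profile, \emph{ALEA} 3 (2007), 321--329.

\bibitem{M} V. G. Maz'ya, \emph{Sobolev Spaces}, Springer, 1985.

\bibitem{MN} V. G. Maz'ya, Yu. Netrusov, Some counterexamples for the theory of Sobolev spaces on bad domains, \emph{Potential Anal.} 4 (1995), 47--65.

\bibitem{RW} M. R\"ockner, F.-Y. Wang, Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups, \emph{J. Funct. Anal.} 185 (2001), 564--603.

\bibitem{R} O. S. Rothaus, Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 64 (1985), 296--313.

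\bibitem{SV} A. Seesanea, I. E. Verbitsky, Solutions to sublinear elliptic equations with finite generalized energy, arXiv:1804.09255.

\bibitem{SS} G. Sinnamon, V. D. Stepanov, The weighted Hardy inequality: new proofs and the case $p=1$, \emph{J. London Math. Soc.} 54 (1996), 89--101.

\bibitem{S} L. Sun, Well-posedness and $L^1$--$L^p$ smoothing effect of the porous media equation under Poincar\'e inequality, arXiv:2504.05722.

\bibitem{W} F.-Y. Wang, Orlicz--Poincar\'e inequalities, \emph{Proc. Edinb. Math. Soc.} 51 (2008), 529--543.

\end{thebibliography}
\end{document}
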